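\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Splitting of quasi-isometric embeddings]{Splitting of quasi-isometric embeddings of symmetric spaces and buildings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nguyen says that a quasi-isometric embedding between symmetric spaces or Euclidean buildings of equal rank is close to a product of embeddings with irreducible targets. We give a short proof. It uses neither differentiation nor the classification of root systems, and one argument covers factors of all ranks.
\end{abstract}

\maketitle

\section{Introduction}

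A basic question in coarse geometry is whether a product decomposition can be detected at large scale. We consider it for the following class of maps.

\begin{definition}
A map $f\colon X\to Y$ of metric spaces is an \emph{$(L,C)$-quasi-isometric embedding} if, for all $x,x'\in X$,
\[L^{-1}d(x,x')-C\le d(f(x),f(x'))\le L\,d(x,x')+C.\]
When $C=0$ we speak of a \emph{bi-Lipschitz embedding}.
\end{definition}

Euclidean buildings are understood in the sense of Kleiner and Leeb \cite{KL}, so they are complete but need not be discrete or locally compact. By an \emph{irreducible space} we mean an irreducible symmetric space of noncompact type, or a thick irreducible Euclidean building with cocompact affine Weyl group. Cocompactness is automatic for simplicial buildings. It cannot be dropped from the next theorem, which fails for a product of two infinite tripods. Our purpose is to reprove \cite[Theorem 1.2]{Ngu}.

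\begin{theorem}[Nguyen]\label{thm:qi}
Let $X=X_1\times\dots\times X_n$ and $Y=Y_1\times\dots\times Y_m$ be products of irreducible spaces with $\rank X=\rank Y$. For every $(L,C)$-quasi-isometric embedding $f\colon X\to Y$, the factors of $X$ can be grouped as $X=X_1'\times\dots\times X_m'$, and maps $f_j\colon X_j'\to Y_j$ can be found, so that
\begin{enumerate}
\item $\rank X_j'=\rank Y_j$ for each $j$;
\item each $f_j$ is a quasi-isometric embedding;
\item the distance from $f$ to $(f_1,\dots,f_m)$ is bounded in terms of $L,C,X,Y$.
\end{enumerate}
\end{theorem}

As in \cite{Ngu}, the theorem is deduced from its analogue for asymptotic cones. In a space of rank $r$, a \emph{flat} is an isometric copy of $\RR^r$; in a building these are the apartments. A \emph{wall} is any hyperplane of a flat that is parallel to a mirror of the spherical Weyl group.

\begin{definition}
A flat is \emph{branched} if each of its walls is an intersection of finitely many flats. A Euclidean building is \emph{branched} if any two of its points lie in a branched flat.
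\end{definition}

This is the one property of the thick $\RR$-branched buildings of \cite{Ngu} that we need. The analogue for cones, which corresponds to \cite[Theorem 1.4]{Ngu}, reads as follows.

\begin{theorem}[Nguyen]\label{thm:bilip}
Let $X=X_1\times\dots\times X_n$ and $Y=Y_1\times\dots\times Y_m$ be products of irreducible Euclidean buildings, with $X$ branched and $\rank X=\rank Y$. For every bi-Lipschitz embedding $f\colon X\to Y$ there is a map $\sigma\colon\{1,\dots,n\}\to\{1,\dots,m\}$ such that, with $X_j'=\prod_{\sigma(i)=j}X_i$,
\begin{enumerate}
\item $\rank X_j'=\rank Y_j$ for each $j$;
\item $f=(f_1,\dots,f_m)$ for some bi-Lipschitz embeddings $f_j\colon X_j'\to Y_j$.
\end{enumerate}
\end{theorem}

Here is the idea. The image of an edge of a Weyl chamber starts out along one factor of $Y$, and we color the edge by that factor. At a generic point, two directions along different factors of $Y$ lie in a common Weyl chamber of the image. It follows that edges of different colors lie in a common Weyl chamber of $X$. An irreducible Weyl pattern has no nonconstant coloring with this property.

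We now describe earlier work and what we take from it. For quasi-isometries, the splitting is due to Kleiner and Leeb \cite{KL}; see also Eskin and Farb \cite{EF} and Kapovich, Kleiner and Leeb \cite{KKL}. Fisher and Whyte \cite{FW} began the study of embeddings of symmetric spaces of equal rank. Bowditch \cite{Bow} treated products of hyperbolic spaces. Bader, Bensaid and Petyt \cite[Appendix A]{BBP} recently gave a new approach for $X$ and $Y$ of the same spherical type. To our knowledge, the only earlier proof of Theorem \ref{thm:qi} in general is that of \cite{Ngu}. It differentiates the map on flats, using the higher rank Mostow--Morse lemma of \cite{FW}, and studies the derivative type by type. It then passes from local to global by two separate arguments, one for factors of rank one and one for the others.

Our Lemma \ref{lem:key} grew out of Nguyen's argument for factors of rank one \cite[Lemma 3.6]{Ngu}, in which a transverse wall prevents the image of a generic line from changing factors. A similar separation argument appears in \cite{BBP}. The new point is to compare \emph{all} pairs of edges, and not only opposite ones. This removes the derivatives, the case analysis and the higher rank argument. Discarding a set of codimension two is an idea of \cite{FW}, although we do not need their lemma. The polyhedral description of images and the use of generic lines follow \cite{Ngu}, and the return from cones follows the nontranslatability argument of \cite{KKL}. All these steps are proved below. Beyond basic facts on buildings we quote two results of \cite{KL}, both also used in \cite{Ngu}: asymptotic cones are buildings, and a bi-Lipschitz flat is covered by finitely many flats.

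Section \ref{sec:color} contains the observation on colorings. Theorem \ref{thm:bilip} is proved in Section \ref{sec:bilip}, and Theorem \ref{thm:qi} in Section \ref{sec:qi}.

\section{Colorings of Weyl patterns}\label{sec:color}

Let $W=W_1\times\dots\times W_n$ act on $V=V_1\oplus\dots\oplus V_n$, where $W_i$ is an irreducible finite reflection group on $V_i$. An \emph{edge vector} is a unit vector spanning an extremal ray of a closed Weyl chamber. We recall some standard facts \cite[Chapter V, \S3]{Bou}. Each edge vector lies in some $V_i$, and those in $V_i$ span $V_i$. The set of edge vectors is invariant under $W$ and under $v\mapsto -v$, and the line spanned by an edge vector is an intersection of mirrors. Two vectors in one closed chamber have nonnegative inner product, and they are equal if they lie in the same $W$-orbit.

\begin{lemma}\label{lem:color}
Suppose the edge vectors are colored so that any two of different colors lie in a common closed chamber. Then, for each $i$, all edge vectors in $V_i$ have the same color.
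\end{lemma}

\begin{proof}
Distinct vectors of one orbit share no closed chamber, so the color is constant on orbits. Let $u,v\in V_i$ be edge vectors. By irreducibility, the orbit of $v$ spans $V_i$ and has sum zero. Hence $\langle u,wv\rangle<0$ for some $w\in W$. Then $u$ and $wv$ share no closed chamber, so $u$, $wv$ and $v$ have the same color.
\end{proof}

\section{Splitting of bi-Lipschitz embeddings}\label{sec:bilip}

Throughout this section $X$ and $Y$ are as in Theorem \ref{thm:bilip}, and $r\ge1$ is their rank. We write $p_j\colon Y\to Y_j$ for the projection. A \emph{$Y_j$-leaf} is a subset of $Y$ obtained by fixing every coordinate except the $j$th, and $X_i$-leaves are defined likewise. A \emph{polyhedron} is a subset of a flat that is a finite intersection of closed half-spaces bounded by walls. Flats, Weyl chambers and polyhedra of $Y$ are products of those of the factors. We use three facts.

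\begin{itemize}
\item[(B1)] A polyhedron meets any flat $A$ in a possibly empty polyhedron of $A$. In particular, finite intersections of polyhedra are polyhedra \cite[Section 4.4]{KL}.
\item[(B2)] For a point $y$ of a flat $A$, there is a $1$-Lipschitz retraction $\rho\colon Y\to A$ preserving distances to $y$. It is the usual retraction centered at a chamber germ at $y$ \cite[Section 1]{Par}.
\item[(B3)] The image of a bi-Lipschitz embedding $\RR^r\to Y$ is contained in a finite union of flats \cite[Corollary 7.2.4]{KL}.
\end{itemize}

Let $M$ be such an image. It is complete, hence closed. By (B3) we have $M\subset P=P_1\times\dots\times P_m$, where $P_j$ is the union of a finite family $\mathcal A_j$ of flats of $Y_j$. In each $A\in\mathcal A_j$ choose finitely many walls whose half-spaces suffice to cut out the polyhedra $A\cap A'$, $A'\in\mathcal A_j$. The components of the complement of these walls in $A$ are called \emph{cells}. Let $S_j\subset P_j$ be the union of all the chosen walls. A cell $U_j$ is contained in or disjoint from each $A'\in\mathcal A_j$. Therefore
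\begin{equation}\label{eq:cell}
U_j\text{ is open in }P_j,\qquad\text{and}\qquad \overline{U_j}\setminus U_j\subset S_j.
\end{equation}
A \emph{box} is a product $U_1\times\dots\times U_m$ of cells. There are finitely many boxes, and their closures are polyhedra.

\begin{lemma}\label{lem:box}
$M$ is the union of the closures of the boxes that it contains.
\end{lemma}

\begin{proof}
A box $U$ is open in $P$, so $M\cap U$ is an $r$-manifold or is empty. It is open in $U$ by invariance of domain, and it is also closed in $U$. Thus $U$ is contained in $M$ or disjoint from it. The points of $P$ that lie in no box are covered by finitely many walls of $Y$. They form a set of Hausdorff dimension less than $r$, so the boxes contained in $M$ have dense union in $M$.
\end{proof}

Now let $f\colon X\to Y$ be a bi-Lipschitz embedding. Fix a branched flat $F\subset X$, identify it with $V=V_1\oplus\dots\oplus V_n$, and apply the above to $M=f(F)$.

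Let $E\subset F$ be a wall, or a line parallel to an edge vector. Then $E$ is a finite intersection of flats, and by injectivity $f(E)$ is the intersection of their images. Apply Lemma \ref{lem:box} to each of these images. By (B1), and since $f$ preserves Hausdorff dimension,
\begin{equation}\label{eq:poly}
f(E)\text{ is a finite union of polyhedra of dimension at most }\dim E.
\end{equation}
A one-dimensional polyhedron is a product, so it lies in a leaf. When $E$ is a line, the preimages of the polyhedra in \eqref{eq:poly} are finitely many closed intervals covering $E$. Hence, for $x\in F$, an edge vector $v$ and small $\varepsilon>0$, the set $f(x+[0,\varepsilon]v)$ is a geodesic segment in a $Y_j$-leaf, for a unique $j$. We call $c_x(v)=j$ the \emph{color} of $v$ at $x$.

Call $x\in F$ \emph{generic} if $p_jf(x)\in S_j$ for at most one index $j$. The other points of $F$ are mapped into finitely many subflats of dimension $r-2$, so they form a set of Hausdorff dimension at most $r-2$. The next lemma is the heart of the proof.

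\begin{lemma}\label{lem:key}
If $x$ is generic, then $c_x$ is constant on the edge vectors of each $V_i$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ have colors $j\ne l$ at $x$. By Lemma \ref{lem:color}, it is enough to show that they lie in a common closed chamber. Put $y=f(x)$. Since $x$ is generic, we may assume by symmetry that $y_l\notin S_l$.

Consider the segments $\alpha=f(x+[0,\varepsilon]u)$ and $\beta=f(x+[0,\varepsilon]v)$ for small $\varepsilon$. By Lemma \ref{lem:box}, $\alpha$ lies in a closed box $Q=\overline{U_1}\times\dots\times\overline{U_m}\subset M$. By \eqref{eq:cell}, $U_l$ is a neighborhood of $y_l$ in $P_l$. Only the $l$th coordinate varies along $\beta$, so $\beta$ lies in $Q$ too.

Let $A$ be a flat containing $Q$. Near $y_t$, each $\overline{U_t}$ is a union of closed Weyl chambers with tip $y_t$. Choose one of them for each $t$, taking one that contains $p_j(\alpha)$ for $t=j$ and one that contains $p_l(\beta)$ for $t=l$. Their product is a closed Weyl chamber of $A$ with tip $y$. Let $K$ be the intersection of its interior in $A$ with a small ball about $y$. Then $K$ is a connected subset of $M$, and $\overline K$ contains initial parts of both $\alpha$ and $\beta$.

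Let $H$ be one of the finitely many walls of $F$ through $x$. By \eqref{eq:poly} and (B1), the set $f(H)\cap A$ is covered by finitely many walls of $A$. Those through $y$ miss $K$, and so do the others if the ball is small enough. Thus the connected set $f^{-1}(K)\subset F$ meets no wall through $x$, and so it lies in one Weyl chamber with tip $x$. The closure of this chamber contains $f^{-1}(\overline K)$, and therefore the directions $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bilip}]
Let $F$ be a branched flat and $v$ an edge vector. The nongeneric points project to a null set of the hyperplane $v^\perp$. So almost every line $\ell\subset F$ parallel to $v$ consists of generic points. Lemma \ref{lem:key} gives $c_x(v)=c_x(-v)$ at every point of such a line. Hence $\ell$ is mapped into a $Y_j$-leaf locally, and by connectedness globally. The images of two such lines are unbounded and at finite Hausdorff distance, so they have the same index $j$. By continuity, every line of $F$ parallel to $v$ is mapped into a $Y_j$-leaf.

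By Lemma \ref{lem:key} at any one generic point, this index is the same for all edge vectors of $V_i$, and these span $V_i$. Since any two points lie in a branched flat, we conclude that distinct points of an $X_i$-leaf have images that differ in exactly one coordinate.

This coordinate is the same throughout the leaf. Indeed, if $f(a)$ differed from $f(b)$ and from $f(c)$ in different coordinates, then $f(b)$ and $f(c)$ would differ in two. It is also the same for all $X_i$-leaves, since their images are unbounded and at finite Hausdorff distance from one another. Call it $\sigma(i)$. Then $p_jf$ does not depend on the $X_i$-coordinate unless $\sigma(i)=j$. So $f=(f_1,\dots,f_m)$, and each $f_j\colon X_j'\to Y_j$ is bi-Lipschitz.

Finally, $f_j$ embeds a flat of $X_j'$ in the finite union of flats $P_j$, so $\rank X_j'\le\rank Y_j$. Both sides sum to $r$, which forces equality.
\end{proof}

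To return from asymptotic cones we also need a uniqueness statement.

\begin{lemma}\label{lem:unique}
Two bi-Lipschitz embeddings $g,h\colon X\to Y$ at bounded distance from each other are equal.
\end{lemma}

\begin{proof}
Every point of $X$ is a finite intersection of walls of a branched flat, hence an intersection of flats. By injectivity and symmetry, it suffices to show that $g(F)\subset h(F)$ for every flat $F$.

Let $y$ be a point of a box $U\subset g(F)$, let $A$ be a flat containing $U$, and take $\rho$ as in (B2). The maps $\rho g,\rho h\colon F\to A$ are proper and at bounded distance, so the linear homotopy shows that they have the same degree. Under $\rho g$ the point $y$ has a single preimage, near which $\rho g=g$ is a local homeomorphism to $A$. So the degree is $\pm1$, and $\rho h$ is onto. As $\rho^{-1}(y)=\{y\}$, we get $y\in h(F)$. Such points $y$ are dense in $g(F)$ by Lemma \ref{lem:box}, and $h(F)$ is closed.
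\end{proof}

\section{Splitting of quasi-isometric embeddings}\label{sec:qi}

From here on $X$ and $Y$ are as in Theorem \ref{thm:qi}, and $\omega$ is a fixed nonprincipal ultrafilter. Every asymptotic cone of an irreducible space is a Euclidean building with the same spherical Weyl group, in which limits of flats and walls are flats and walls \cite[Theorems 5.1.1 and 5.2.1]{KL}. A cone of a product is the product of the cones of the factors.

\begin{lemma}\label{lem:cone}
Every asymptotic cone of a product of irreducible spaces is branched.
\end{lemma}

\begin{proof}
Any two points of the cone lie in a limit of flats $F_k$, and a wall $H$ of this limit is a limit of walls $H_k\subset F_k$. The union of the subflats parallel to $H_k$ is a convex product $H_k\times T_k$, in which $H_k=H_k\times\{t_k\}$. The cross section $T_k$ is either one of finitely many rank one symmetric spaces, or a tree. In the second case, thickness and cocompactness let us move $H_k$ by a bounded amount so that $t_k$ is the center of an infinite tripod. In both cases the rescaled limit of the $T_k$ is an $\RR$-tree containing an infinite tripod centered at the limit of the $t_k$. The products of $H$ with the three lines of this tripod are flats whose intersection is $H$.
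\end{proof}

For general spaces, splitting in all cones does not give a bounded error, as the map $(s,t)\mapsto(s,t+\sqrt{|s|})$ of $\RR^2$ shows. Lemma \ref{lem:unique} is what excludes such a drift.

\begin{proof}[Proof of Theorem \ref{thm:qi}]
Below, $f$ and $f^k$ range over the $(L,C)$-quasi-isometric embeddings $X\to Y$. A sequence $(f^k,x^k,R_k)$ with $x^k\in X$ and $R_k\to\infty$ has a \emph{limit}, the induced bi-Lipschitz embedding between the cones with scales $R_k$ and base points $x^k$ and $f^k(x^k)$. By Lemma \ref{lem:cone} and Theorem \ref{thm:bilip}, each limit splits according to some map $\sigma$.

\emph{Step 1: the grouping does not depend on the cone.} Let $B_i(x,R)$ be the closed $R$-ball about $x$ in its $X_i$-leaf. Let $\sigma_{f,x,R}(i)$ be the least $j$ that maximizes $\diam p_jf(B_i(x,R))$. Along a sequence as above, these diameters divided by $R_k$ have as $\omega$-limits the corresponding diameters for the limit map and a unit ball. The latter are positive only for $j=\sigma(i)$. Hence
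\begin{equation}\label{eq:sigma}
\sigma_{f^k,x^k,R_k}=\sigma\qquad\text{for $\omega$-almost all }k.
\end{equation}
Changing $x^k$ and $R_k$ by at most $1$ does not change the limit. So there is $R_0$ such that, for $R\ge R_0$, changing $x$ and $R$ by at most $1$ does not change $\sigma_{f,x,R}$; otherwise a sequence of counterexamples would violate \eqref{eq:sigma}. As $X\times[R_0,\infty)$ is connected, $\sigma_{f,x,R}$ takes a single value $\sigma_f$ on it.

Fix a value $\sigma$ of $\sigma_f$, and from now on consider only maps with $\sigma_f=\sigma$. By \eqref{eq:sigma}, all their limits split according to $\sigma$. In particular $X_j'=\prod_{\sigma(i)=j}X_i$ has the same rank as $Y_j$, which is (1).

\emph{Step 2: the error is bounded.} Fix $j$ and write $X=X_j'\times Z$. For $z,w\in Z$ put
\[\delta(f,z,w)=\sup_{a\in X_j'}d\bigl(p_jf(a,z),\,p_jf(a,w)\bigr).\]
This is finite, being at most $L\,d(z,w)+C$. Suppose that $R_k=\delta(f^k,z^k,w^k)\to\infty$ for some sequence, and choose $a^k$ at which the distance is at least $R_k/2$. Let $g$ and $h$ be the $j$th factors of the limits of $(f^k,(a^k,z^k),R_k)$ and $(f^k,(a^k,w^k),R_k)$. They are the bi-Lipschitz embeddings induced by $p_jf^k(\cdot,z^k)$ and $p_jf^k(\cdot,w^k)$. They are defined on the same cone of $X_j'$. They also take values in the same cone of $Y_j$, because the two base points in $Y_j$ are at most $R_k$ apart. The distance between $g$ and $h$ is at most $1$ everywhere, and at least $1/2$ at the base point. This contradicts Lemma \ref{lem:unique}.

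Since there are finitely many $j$ and $\sigma$, we have $\delta\le D$ for a constant $D=D(L,C,X,Y)$. For each $j$ choose any $z\in Z$ and set $f_j=p_jf(\cdot,z)$. Then $f$ is within $\sqrt m\,D$ of $(f_1,\dots,f_m)$, which is (3). The product map is therefore a quasi-isometric embedding, and restricting it to an $X_j'$-leaf gives (2).
\end{proof}

\end{document}
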